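\documentclass[12pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\mre}{Re}

\def\DD{\mathbb D}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\veps{\varepsilon}

\title[The Bergman embedding for Hardy spaces of Dirichlet series]{An elementary proof of the Bergman embedding for Hardy spaces of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30B50. Secondary 30H10, 30H20, 47B33.}

\begin{document}
\begin{abstract}
We give a short and self-contained proof of the theorem of Bayart and Brevig that the Hardy space of Dirichlet series $\mathcal H^p$, $1\leq p<2$, embeds into a weighted Bergman space of the half-plane with optimal exponent. We use neither hypercontractivity nor mean values of multiplicative functions, and $p=1$ is not a special case. The proof rests on an inequality for two Taylor coefficients, the pole of the zeta function and Schur's test. We also deduce the same authors' theorem on composition operators with linear symbols, without the theory of Carleson measures.
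\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}
Hedenmalm, Lindqvist and Seip \cite{HLS97} showed that a Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ with square-summable coefficients belongs locally to the classical Hardy space of $\CC_{1/2}$, where $\CC_\theta:=\{s\,:\,\mre(s)>\theta\}$. This note concerns the substitute for their result that is available below the exponent $2$.

The Hardy space $\mathcal H^p$, $1\leq p<\infty$, was introduced by Bayart \cite{Bayart02}. It is obtained by completing the Dirichlet polynomials with respect to
\[\|f\|_{\mathcal H^p}:=\lim_{T\to\infty}\left(\frac1{2T}\int_{-T}^T|f(it)|^p\,dt\right)^{\frac1p},\]
and it consists of holomorphic functions in $\CC_{1/2}$. The local embedding problem asks whether $\int_0^1|f(1/2+it)|^p\,dt$ is dominated by $\|f\|_{\mathcal H^p}^p$. For $p\geq2$ it was recently answered in the affirmative by Chen, Fang, Guo, Hou, Shao and Zhou \cite{CFG26}, and a short proof was given by Andersson and Brevig \cite{AB26}. For $p<2$ the answer is negative, by work of Harper \cite{Harper20}. In this range there is nevertheless an analogue of the Hardy--Littlewood embedding of $H^p(\DD)$ into a Bergman space. It is due to Bayart and Brevig \cite[Thm.~1]{BB19}.

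\begin{thm}\label{thm:emb}
For each $1\leq p<2$ there is a constant $C_p$ such that every $f\in\mathcal H^p$ satisfies
\begin{equation}\label{eq:emb}
\left(\int_{\RR}\int_{1/2}^\infty|f(s)|^2\left(\sigma-\frac12\right)^{\frac2p-2}\frac{d\sigma\,dt}{|s+1/2|^{4/p}}\right)^{\frac12}\leq C_p\|f\|_{\mathcal H^p}.
\end{equation}
If $\frac2p-2$ is replaced by any smaller number, then the inequality fails, even with the integral restricted to $1/2<\sigma\leq1$ and $|t|\leq1$.
\end{thm}

The proof in \cite{BB19} starts from Weissler's hypercontractive inequality \cite{Weissler80}, which is iterated over the primes to give
\begin{equation}\label{eq:coef}
\sum_{n=1}^\infty\frac{|a_n|^2}{w(n)}\leq\|f\|_{\mathcal H^p}^2
\end{equation}
with $w(n)=(2/p)^{\Omega(n)}$, where $\Omega(n)$ counts the prime factors of $n$ with multiplicity. The average order of $w$ is found by the Selberg--Delange method \cite{Tenenbaum15}, and a theorem of Olsen \cite[Thm.~1]{Olsen11} converts it into an embedding. For $p=1$ this average order is too large, and the inequalities of Carleman and Helson \cite{Helson06} are used instead. Today the two cases can be merged by iterating Kulikov's contractive inequality \cite{Kulikov22}, which gives \eqref{eq:coef} with $w(n)$ the coefficients of $[\zeta(s)]^{2/p}$. That route relies on the hyperbolic isoperimetric inequality, and it passes through an average order and Olsen's theorem as before.

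Our proof also goes through an inequality of the form \eqref{eq:coef}, but it needs none of the theorems just listed. There are two reasons for this.

The first is that the exponent in \eqref{eq:emb} is decided by the values of $w$ at large primes, so a sharp estimate for a whole power series is more than we need. It is enough to estimate two Taylor coefficients. Bondarenko, Heap and Seip \cite{BHS15} used such an estimate to prove a version of \eqref{eq:coef} in which the sum runs only over square-free $n$. We observe that the missing integers can be recovered by taking convex combinations of that same estimate, provided that the combination is allowed to \emph{depend on the prime}.

The second is that the partial sums of $w$ can be bypassed. The Euler product shows at once that $\sum_{n\geq1} w(n)n^{-s}$ is dominated by $|s-1|^{-2/p}$ on bounded subsets of $\CC_1$. Since $2/p>1$, this majorant is integrable on vertical lines. No cancellation is then required, and Schur's test completes the proof.

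The main application of Theorem~\ref{thm:emb} in \cite{BB19} is to the composition operators $\mathcal C_\varphi f=f\circ\varphi$. The following result is \cite[Thm.~2]{BB19}.

\begin{thm}\label{thm:linear}
Suppose that $\varphi(s)=c_1+\sum_{j=1}^dc_{p_j}p_j^{-s}$ maps $\CC_0$ into $\CC_{1/2}$, where $d\geq2$ and none of the $c_{p_j}$ vanishes. Then $\mathcal C_\varphi$ is bounded on $\mathcal H^p$ for $1\leq p<\infty$.
\end{thm}

It was derived there from Theorem~\ref{thm:emb} by means of characterizations of Carleson measures, notably that of Luecking \cite{Luecking93}. We shall see that the sub-mean value property and H\"older's inequality suffice.

\subsection*{Organization} Two sections follow this introduction.
\begin{itemize}
\item In Section~\ref{sec:emb} we establish \eqref{eq:coef} for a class of weights, choose one of them and prove Theorem~\ref{thm:emb}.
\item Section~\ref{sec:linear} contains the deduction of Theorem~\ref{thm:linear}.
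\end{itemize}

\subsection*{Notation} We write $A\ll B$ or $B\gg A$ if $|A|\leq CB$, where $C$ may depend on the exponents and on the symbol $\varphi$, but not on $f$. The primes are $p_1<p_2<\cdots$, and $q$ stands for an arbitrary prime. Normalized Lebesgue measure on a torus $\TT^d$ is denoted by $m$, and the norm of $L^p(m)$ by $\|\cdot\|_p$. For $1\leq p<2$ and $s=\sigma+it$, we set
\[\alpha:=\frac2p\in(1,2],\qquad y:=\sigma-\frac12,\qquad d\mu(s):=y^{\alpha-2}\,d\sigma\,dt.\]

\section{The Bergman embedding} \label{sec:emb}
\subsection{A coefficient inequality}
Fix $1\leq p<2$. The case $k=1$ of our first lemma is \cite[Lem.~1]{BHS15}, and we follow the proof given there, except that all the Blaschke factors are handled at once. The reduction to $k=1$ is F.~Wiener's averaging trick (see \cite{Bohr14}).

\begin{lem}\label{lem:two}
If $h(z)=\sum_{k\geq0}h_kz^k$ is a polynomial, then for every $k\geq1$,
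\[|h_0|^2+\frac{|h_k|^2}{\alpha}\leq\|h\|_p^2.\]
\end{lem}

\begin{proof}
The average of $h(\omega z)$ over the $k$th roots of unity $\omega$ is $H(z^k)$, where $H(z)=h_0+h_kz+\cdots$. Since $\|H\|_p\leq\|h\|_p$ by the triangle inequality, we may assume that $k=1$.

Suppose that $h\not\equiv0$, and let $B$ be the finite Blaschke product formed with the zeros of $h$ in $\DD$. Multiplying $h$ by a constant, we may write $h=Bg^\alpha$, where $g$ is bounded, holomorphic and zero-free in $\DD$, and $g(0)=1$. Put $b=|B(0)|$ and $x=|g'(0)|$. Then $|h_0|=b$, while the Schwarz--Pick inequality $|B'(0)|\leq1-b^2$ and the Cauchy--Schwarz inequality give
\[|h_1|^2\leq\big((1-b^2)+b\alpha x\big)^2\leq(1-b^2)+\alpha^2x^2.\]
Since $\alpha\geq1$ and $|g|^2=|h|^p$ on $\TT$, we conclude that
\[|h_0|^2+\frac{|h_1|^2}\alpha\leq1+\alpha x^2\leq(1+x^2)^\alpha\leq\|g\|_2^{2\alpha}=\|h\|_p^2.\qedhere\]
\end{proof}

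A Dirichlet polynomial can be written as $f(s)=F(p_1^{-s},\ldots,p_d^{-s})$ for a polynomial $F$, called its Bohr lift. The curve $(p_1^{-it},\ldots,p_d^{-it})$ is equidistributed in $\TT^d$, so that (see \cite{Bayart02})
\begin{equation}\label{eq:bohr}
\|f\|_{\mathcal H^p}=\|F\|_p.
\end{equation}
By uniform approximation, \eqref{eq:bohr} persists when $F$ is holomorphic near the closed polydisc. We now take convex combinations in Lemma~\ref{lem:two}, and pass to several variables by the usual induction with Minkowski's inequality \cite{Bayart02,BB19,Bonami70,Helson06}.

\begin{lem}\label{lem:coef}
Let $w$ be a positive multiplicative function such that
\begin{equation}\label{eq:convex}
\sum_{k=1}^\infty\frac{\alpha}{w(q^k)}=1
\end{equation}
for every prime $q$. Then \eqref{eq:coef} holds for every Dirichlet polynomial $f$.
\end{lem}

\begin{proof}
Multiplying the inequality of Lemma~\ref{lem:two} by $\alpha/w(q^k)$ and summing over $k\geq1$, we get
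\begin{equation}\label{eq:onevar}
\sum_{k\geq0}\frac{|h_k|^2}{w(q^k)}\leq\|h\|_p^2.
\end{equation}
We use induction on the number $d$ of variables in $F$, the case $d=0$ being trivial. Write $F(z)=\sum_{k\geq0}F_k(z_1,\ldots,z_{d-1})z_d^k$. The induction hypothesis, Minkowski's inequality in $\ell^{2/p}$ and \eqref{eq:onevar} in the variable $z_d$ yield, in this order,
\[\left(\sum_{n\geq1}\frac{|a_n|^2}{w(n)}\right)^{\frac p2}\leq\left(\sum_{k\geq0}\frac{\|F_k\|_p^2}{w(p_d^k)}\right)^{\frac p2}\leq\int_{\TT^{d-1}}\left(\sum_{k\geq0}\frac{|F_k|^2}{w(p_d^k)}\right)^{\frac p2}dm\leq\|F\|_p^p.\qedhere\]
\end{proof}

\subsection{The weight and its Dirichlet series}
For large $q$, we want the first term in \eqref{eq:convex} to carry nearly all the mass. We therefore let the terms form a geometric progression with ratio $q^{-1/2}$. In other words, we take from now on
\[w(n):=\sqrt n\,\prod_{q\mid n}\frac{\alpha}{\sqrt q-1}\qquad\text{and}\qquad W(s):=\sum_{n=1}^\infty w(n)n^{-s}.\]
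Condition \eqref{eq:convex} holds because $\sum_{k\geq1}q^{-k/2}=1/(\sqrt q-1)$.

\begin{lem}\label{lem:kernel}
The series $W$ converges absolutely in $\CC_1$, and $W(s)\ll|s-1|^{-\alpha}$ for $1<\sigma\leq2$ and $|t|\leq2$.
\end{lem}

\begin{proof}
Uniformly for $s\in\CC_1$, the Euler factor of $W$ at $q$ is
\[1+\frac{\alpha q^{-s}}{(1-q^{-1/2})(1-q^{1/2-s})}=1+\alpha q^{-s}+\mathcal O\big(q^{-3/2}\big)=(1-q^{-s})^{-\alpha}\left(1+\mathcal O\big(q^{-3/2}\big)\right).\]
Hence $W$ converges absolutely and $W(s)\ll|\zeta(s)|^\alpha$ in $\CC_1$. It remains to recall that $(s-1)\zeta(s)$ is bounded on bounded subsets of $\CC_1$.
\end{proof}

\subsection{Schur's test}
Arguments by duality, and the comparison of reproducing kernels with those of the half-plane, are familiar in this subject \cite{HLS97,Olsen11,OS08}. Schur's test with a power of the distance to the boundary is the standard tool for Bergman projections \cite{FR74}. For optimality we use truncations of the test functions from \cite{BB19}, which are the extremal functions for point evaluation \cite{CG86}.

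\begin{proof}[Proof of Theorem~\ref{thm:emb} --- the inequality]
Let $f$ be a Dirichlet polynomial. For $0<\veps<1/2$, let $Q$ be the rectangle given by $1/2+\veps\leq\sigma\leq1$ and $|t|\leq1$. No implied constant below depends on $\veps$. Write
\[I:=\int_Q|f|^2\,d\mu=\sum_{n\geq1}a_nb_n,\qquad\text{where}\quad b_n:=\int_Qn^{-s}\,\overline{f(s)}\,d\mu(s).\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:coef},
\begin{equation}\label{eq:dual}
I^2\leq\|f\|_{\mathcal H^p}^2\sum_{n=1}^\infty w(n)|b_n|^2=\|f\|_{\mathcal H^p}^2\int_Q\int_QW\big(s+\overline{s'}\big)\,\overline{f(s)}f(s')\,d\mu(s')\,d\mu(s),
\end{equation}
where we used that the series for $W(s+\overline{s'})$ converges uniformly on $Q\times Q$. Set $s'=1/2+y'+it'$ and $\delta=(\alpha-1)/2>0$. We have
\[2|f(s)f(s')|\leq|f(s)|^2(y/y')^\delta+|f(s')|^2(y'/y)^\delta.\]
By Lemma~\ref{lem:kernel} and symmetry, the double integral in \eqref{eq:dual} is therefore
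\[\ll\int_Q|f(s)|^2\left(\int_0^\infty\int_\RR\frac{(y/y')^\delta\,(y')^{\alpha-2}}{|y+y'+i(t-t')|^\alpha}\,dt'\,dy'\right)d\mu(s).\]
The substitutions $t'=t+(y+y')v$ and $y'=yu$ turn the expression in parentheses into
\[\int_\RR\frac{dv}{(1+v^2)^{\alpha/2}}\int_0^\infty\frac{u^{\delta-1}}{(1+u)^{2\delta}}\,du,\]
which is independent of $s$, and finite since $\alpha>1$. Thus $I^2\ll\|f\|_{\mathcal H^p}^2\,I$, and so $I\ll\|f\|_{\mathcal H^p}^2$.

Let $\veps\to0$. Vertical translations preserve the norm of $\mathcal H^p$, so the same bound holds on each rectangle $1/2<\sigma\leq1$, $|t-\tau|\leq1$. Since $|s+1/2|^{-2\alpha}\leq(1+t^2)^{-1}$, summation over the integers $\tau$ takes care of the part of \eqref{eq:emb} where $\sigma\leq1$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:coef} also give
\begin{equation}\label{eq:point}
|f(s)|^2\leq W(2\sigma)\|f\|_{\mathcal H^p}^2,\qquad s\in\CC_{1/2}.
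\end{equation}
This takes care of the part where $\sigma>1$, since there $W(2\sigma)\leq W(2)$ and the weight $y^{\alpha-2}|s+1/2|^{-2\alpha}$ is integrable. Finally, \eqref{eq:point} shows that convergence in $\mathcal H^p$ implies pointwise convergence, so \eqref{eq:emb} extends to every $f\in\mathcal H^p$ by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emb} --- optimality]
Suppose that $\int_{-1}^1\int_{1/2}^1|f(s)|^2y^\gamma\,d\sigma\,dt\ll\|f\|_{\mathcal H^p}^2$ for some real $\gamma$ and all $f\in\mathcal H^p$. For $0<\veps<1/3$, the sub-mean value property on the disc with centre $1/2+\veps$ and radius $\veps/2$ gives
\[\veps^{\gamma+2}|f(1/2+\veps)|^2\ll\|f\|_{\mathcal H^p}^2.\]
Choose
\[f(s)=\prod_{j=1}^d\big(1-p_j^{-1/2-\veps-s}\big)^{-\alpha}\qquad\text{and set}\qquad Z=\prod_{j=1}^d\big(1-p_j^{-1-2\veps}\big)^{-1}.\]
Then $f(1/2+\veps)=Z^\alpha$, and $\|f\|_{\mathcal H^p}^p=Z$ by \eqref{eq:bohr}, since $\alpha p=2$. Hence $\veps^{\gamma+2}Z^\alpha\ll1$. As $d\to\infty$ we have $Z\to\zeta(1+2\veps)\geq1/(2\veps)$. It follows that $\veps^{\gamma+2-\alpha}$ stays bounded as $\veps\to0$, which forces $\gamma\geq\alpha-2$.
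\end{proof}

\begin{rem}
It is essential that the convex combination \eqref{eq:convex} varies with $q$. With the same combination for every prime, $w(q)$ would be a constant strictly larger than $\alpha$, the singularity of $W$ would be too strong, and we would miss the optimal exponent. Our choice gives $w(q)=\alpha+\mathcal O(q^{-1/2})$ at the price of $w(q^2)$ being of size $\sqrt q$. Each of these changes the Euler factor by only $\mathcal O(q^{-3/2})$.
\end{rem}

\section{Composition operators generated by linear symbols} \label{sec:linear}
For a linear symbol, $\|f\circ\varphi\|_{\mathcal H^p}^p$ is an average of integral means of $f$ over circles centred at $c_1$. We use Theorem~\ref{thm:emb} to bound the growth of these means. The reduction to $p<2$ by taking powers is as in \cite{BB19}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By density and the continuity of point evaluations, it suffices to prove that $\|f\circ\varphi\|_{\mathcal H^p}\ll\|f\|_{\mathcal H^p}$ for Dirichlet polynomials $f$. Replacing $f$ by $f^k$ and $p$ by $p/k$, where $k=\lfloor p\rfloor$, we may assume that $1\leq p<2$.

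Put $R=\sum_{j=1}^d|c_{p_j}|$. By Kronecker's theorem, the mapping property of $\varphi$ implies that $\mre(c_1)\geq1/2+R$. From \eqref{eq:bohr} and the rotation invariance of $m$ we obtain
\begin{equation}\label{eq:radial}
\|f\circ\varphi\|_{\mathcal H^p}^p=\int_{\TT^d}M\big(r(z)\big)\,dm(z),
\end{equation}
where
\[r(z):=\Bigg|\sum_{j=1}^d|c_{p_j}|z_j\Bigg|\qquad\text{and}\qquad M(r):=\int_{-\pi}^\pi\big|f(c_1-re^{i\theta})\big|^p\,\frac{d\theta}{2\pi}.\]
We claim that
\begin{equation}\label{eq:means}
M(r)\ll(R-r)^{-1/4}\|f\|_{\mathcal H^p}^p,\qquad0\leq r<R.
\end{equation}
This is enough. Indeed, since $d\geq2$,
\[2R\big(R-r(z)\big)\geq R^2-r(z)^2=\sum_{j<k}|c_{p_j}c_{p_k}|\,|z_j-z_k|^2\gg|z_1-z_2|^2,\]
so the integrand in \eqref{eq:radial} is dominated by the integrable function $|z_1-z_2|^{-1/2}\|f\|_{\mathcal H^p}^p$.

In proving \eqref{eq:means} we may assume that $r\geq R/2$, because $M$ is increasing. For $|\theta|\leq\pi$, set $s_\theta=c_1-re^{i\theta}$ and $y_\theta=\mre(s_\theta)-1/2$, so that $y_\theta\gg R-r+\theta^2$. Let $D_\theta$ be the disc with centre $s_\theta$ and radius $y_\theta/2$. All these discs lie in a bounded subset of $\CC_{1/2}$ which depends only on $\varphi$. On $D_\theta$ we have $y_\theta/2\leq y\leq3y_\theta/2$, so the sub-mean value property gives
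\[|f(s_\theta)|^2\,y_\theta^{\alpha-1}\ll\int_{D_\theta}|f(s)|^2\,\frac{d\mu(s)}{y}.\]
A given point $s$ can belong to $D_\theta$ only if $|s-s_\theta|\leq y$. Since $r\geq R/2$, this confines $\theta$ to a set of measure $\mathcal O(y)$. Fubini's theorem and Theorem~\ref{thm:emb} now show that
\[\int_{-\pi}^\pi|f(s_\theta)|^2\,y_\theta^{\alpha-1}\,d\theta\ll\|f\|_{\mathcal H^p}^2.\]
As $(\alpha-1)p/2=1-p/2$, H\"older's inequality yields
\[M(r)\ll\left(\int_{-\pi}^\pi|f(s_\theta)|^2\,y_\theta^{\alpha-1}\,d\theta\right)^{\frac p2}\left(\int_{-\pi}^\pi\frac{d\theta}{y_\theta}\right)^{1-\frac p2}\ll\|f\|_{\mathcal H^p}^p\,(R-r)^{-\frac{2-p}4}.\]
This implies \eqref{eq:means}, since $p\geq1$.
\end{proof}

\end{document}
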